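\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\title[Arcs on $X^b=Y^a$ and boundary $W$-algebras]{Arcs on \(X^b=Y^a\) and
Boundary \(W\)-Algebras: Classical Freeness through Degree Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Cyc}{\mathcal S}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\defn}{\textbf}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\tot}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\gr}{gr}
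\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Zhu}{Zhu}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{abstract}
For coprime \(a,b\geq2\), the centered monic polynomials \(X,Y\) of degrees
\(a,b\) with \(X^b=Y^a\) form a fat point. Its arc algebra surjects onto the
associated graded of the minimal model \(W_a(a,a+b)\). The map is conjectured
to be bijective, and for \(a=2\) this is a form of the Rogers--Ramanujan and
Andrews--Gordon identities. Both sides are graded by the number of
derivatives. We prove bijectivity in degrees at most four, for all \(a\) and
\(b\) and in all conformal weights. We do not settle the higher degrees. The
main ingredient holds in every degree: the Hilbert function of the diagonal of
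the fat point counts cylindric skew shapes.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

With \((x;q)_n:=\prod_{j=0}^{n-1}(1-xq^j)\), the Rogers--Ramanujan identities
read
\begin{equation}\label{eq:RR}
\sum_{n\geq0}\frac{q^{n^2}}{(q;q)_n}=\frac1{(q;q^5)_\infty(q^4;q^5)_\infty},
\qquad
\sum_{n\geq0}\frac{q^{n^2+n}}{(q;q)_n}=\frac1{(q^2;q^5)_\infty(q^3;q^5)_\infty}.
\end{equation}
They measure the ring generated by the coefficients of a power series whose
square is zero. Feigin and Frenkel \cite{FF} met this ring inside the Virasoro
minimal model \((2,5)\), and Bruschek, Mourtada, and Schepers \cite{BMS} met it
as the arc space of a double point. Higher powers give the Andrews--Gordon
identities and the models \((2,2k+3)\).

Every vertex algebra \(V\) can be compared with an arc space in this way. Let
\(F^nV\) be the span of the vectors
\(u^1_{(-k_1-1)}\cdots u^r_{(-k_r-1)}v\) with \(k_i\geq0\) and
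\(\sum k_i\geq n\). Li \cite{Li} showed that
\(\gr V:=\bigoplus_nF^nV/F^{n+1}V\) is a commutative algebra with a
derivation, generated as such by Zhu's \defn{\(C_2\)-algebra}
\(R_V:=V/F^1V\). The \defn{arc algebra} of a commutative algebra is the
differential algebra that it freely generates. So the arc algebra of \(R_V\)
surjects onto \(\gr V\), and \(V\) is called \defn{classically free} if this
map is bijective.

The property is delicate. Van Ekeren and Heluani \cite{vEH} proved that the
models \((2,2k+3)\) are the only classically free Virasoro minimal models. The
Ising model already has an extra relation with three derivatives \cite{AvEH}.
Arakawa and Dai \cite{AD} recently proved classical freeness for affine
\(\mathfrak{sl}_2\) at boundary admissible levels, but the same statement for
\(\mathfrak{sl}_3\) is false \cite{Counter}.

We study the higher rank analogues of the models \((2,2k+3)\). Fix coprime
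\(a,b\geq2\), and put
\[
d:=a+b,\qquad C:=\frac1d\binom da.
\]
From now on \(V:=W_a(a,d)\) is the simple principal \(W\)-algebra of
\(\mathfrak{sl}_a\) at the boundary level \(-a+a/d\). Its character is the
expected Schur index of the Argyres--Douglas theory \((A_{a-1},A_{b-1})\)
\cite{CS}. Kang, Lawrie, and Song \cite{KLS} conjectured that the Schur and
Macdonald indices of these theories are Hilbert series of arc spaces of fat
points. For the Schur index and the fat point \(\Spec R_V\), their proposal
takes the following form.

\begin{conjecture}[cf.\ \cite{KLS}]
For coprime \(a,b\geq2\), the vertex algebra \(W_a(a,a+b)\) is classically
free.
\end{conjecture}

The case \(\min(a,b)=2\) is the classical one above. For \(\min(a,b)\geq3\),
the only published evidence we know consists of computer expansions for
particular pairs \cite{KLS}.

The fat point has a concrete description. Put
\[
X=z^a+u_2z^{a-2}+\cdots+u_a,\qquad Y=z^b+v_2z^{b-2}+\cdots+v_b,
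\]
with \(\deg u_i=i\) and \(\deg v_j=j\), and let
\[
R:=\C[u_2,\dots,u_a,v_2,\dots,v_b]\big/(\text{coefficients of }X^b-Y^a).
\]
Fantechi, G\"ottsche, and van Straten \cite{FGvS} showed that \(\dim R=C\).
For \((a,b)=(2,2k+1)\) one finds \(R=\C[u_2]/(u_2^{k+1})\). We write
\(J=\bigoplus_{n\geq0}J_n\) for the arc algebra of \(R\), graded by the number
of derivatives, and \(\partial\) for its derivation. Thus \(J_0=R\), and
\(J_1\) is the module \(\Omega\) of K\"ahler differentials of \(R\).

Our dimension formulas count walks. A \defn{cycle} is a closed walk on \(\Z\),
with no preferred starting point, made of \(a\) up-steps \(+b\) and \(b\)
down-steps \(-a\). Every step is congruent to \(b\) modulo \(d\), so a cycle
has exactly one vertex in each residue class. Write \(\lambda\leq\nu\) if, in
each class, the vertex of \(\lambda\) is at most that of \(\nu\). In that case
let \(\abs{\nu/\lambda}\) be the difference of the two vertex sums, divided by
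\(d\). Cycles encode periodic lattice paths, and \(\nu/\lambda\) is a
\defn{cylindric skew shape} with \(\abs{\nu/\lambda}\) cells. Fix a set
\(\Cyc\) of representatives for the \(C\) translation classes of cycles. For
\(\lambda\in\Cyc\), define
\begin{equation}\label{eq:chi}
\chi_\lambda(q):=(q;q)_\infty
\sum_{\nu_1\geq\nu_2\geq\cdots\geq\lambda}
q^{\abs{\nu_1/\lambda}+\abs{\nu_2/\lambda}+\cdots},
\end{equation}
where \(\nu_i=\lambda\) for large \(i\). These chains are the cylindric
partitions of profile \(\lambda\), so each \(\chi_\lambda\) is an infinite
product of modulus \(d\) \cite{Borodin,FW}. For \((a,b)=(2,3)\) they are the
two products in \eqref{eq:RR}.

We prove the conjecture in its first five degrees, uniformly in \(a\) and
\(b\).

\begin{theorem}\label{thm:main}
Let \(a,b\geq2\) be coprime.

\noindent (1) There is an isomorphism of graded algebras \(R\cong R_V\).

\noindent (2) The induced map \(J_n\to F^nV/F^{n+1}V\) is bijective for
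\(n\leq4\).

\noindent (3) We have
\[
\sum_{n\geq0}(\dim J_n)\,q^n\equiv\sum_{\lambda\in\Cyc}\chi_\lambda(q)
\pmod{q^5}.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} falls short of the conjecture, which asks for (2) for
every \(n\). Remark~\ref{rem:five} shows where our argument stops. There is no
restriction on conformal weight: in every rank, a relation of \(\gr V\) that
fails in \(J\) must contain at least five derivatives. Part (1) is the
expected description of \(R_V\) (compare \cite{XY}), and we include its proof
for completeness.
\end{remark}

\begin{example}
For \((a,b)=(3,4)\), the five products \(\chi_\lambda\) begin
\begin{gather*}
1+q^2+2q^3+3q^4,\qquad 1+q+2q^2+3q^3+5q^4\ \ (\text{twice}),\\
1+q+3q^2+3q^3+6q^4,\qquad 1+2q+3q^2+5q^3+8q^4.
\end{gather*}
So \(J_0,\dots,J_4\) have dimensions \(5,5,11,16,27\). For \((a,b)=(4,5)\) the
dimensions are \(14,21,51,90,169\).
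\end{example}

The hardest relations to control are those among first derivatives. We obtain
them from the ideal \(I:=\ker(R\otimes R\to R)\) of the diagonal, whose
Hilbert function we determine completely.

\begin{theorem}[The diagonal]\label{thm:diagonal}
For coprime \(a,b\geq2\) and every \(k\geq0\), we have
\[
\dim\,(R\otimes R)/I^{k+1}
=\#\{(\lambda,\nu):\lambda\in\Cyc,\ \nu\geq\lambda,\ \abs{\nu/\lambda}=k\}.
\]
\end{theorem}

\subsection*{New ideas}

The known proofs for \(a=2\) rest on a monomial basis or a fermionic sum. We
have neither for general \(R\), so we squeeze \(\gr V\) between two computable
quantities:
\[
\sum_{n\leq4}\sum_{\lambda\in\Cyc}[q^n]\chi_\lambda
\ \leq\ \dim V/F^5V\ \leq\ \sum_{n\leq4}\dim J_n.
\]
The first inequality comes from the action of \(V\) on all of its simple
modules at once. The work lies in bounding the right side.

For this we give each root of \(X\) the mass \(b\) and each root of \(Y\) the
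mass \(-a\). The equation \(X^b=Y^a\) then says that all moments of this
signed measure vanish. Merging a root of \(X\) with a root of \(Y\) produces
another system of the same kind, and each such system is a complete
intersection. This gives the dimension of every Schur functor of \(\Omega\)
(Proposition~\ref{prop:schur}). The exterior powers were studied earlier by
Gorsky \cite{Gorsky}.

We then place the same masses in the plane. Their moments cut out a
Cohen--Macaulay subscheme of Haiman's isospectral Hilbert scheme of \(a+b\)
points. Adapting his proof of the operator theorem for diagonal harmonics
\cite{H2}, we show that the planar moments behave exactly as the symbols of
differential operators on \(R\). Theorem~\ref{thm:diagonal} follows.

Section~\ref{sec:background} collects the facts we need about cycles,
\(W\)-algebras, and Hilbert schemes. Both theorems are proved in
Section~\ref{sec:proof}.

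\section{Cycles, boundary minimal models, and Haiman's theory}
\label{sec:background}

All dimensions are over \(\C\). For a function \(f\) on \(\Cyc\), we write
\(\tot f:=\sum_{\lambda\in\Cyc}f(\lambda)\).

\subsection{Counting cycles}

We read a cycle as a cyclic word in the letters \(U\) and \(D\). Let
\(r=r(\lambda)\) be its number of \defn{valleys} \(DU\), which is also its
number of \defn{peaks} \(UD\). Put
\[
s_k(\lambda):=\#\{\nu\geq\lambda:\abs{\nu/\lambda}=k\}.
\]
Adding one cell turns a valley into a peak, so \(s_1=r\). Define \(g_k\) and
\(G\) by
\begin{equation}\label{eq:G}
\sum_{k\geq0}g_k\tau^k:=\frac1{(\alpha\tau;q)_\infty(\beta\tau;q)_\infty},
\qquad
G(\tau):=\sum_{k\geq0}(-\tau)^kq^{\binom k2}g_k.
\end{equation}

\begin{lemma}\label{lem:cycles}
The following hold.
\begin{enumerate}
\item For \(0\leq j\leq\min(a,b)\), we have
\[
\tot{r(r-1)\cdots(r-j+1)}=\frac{(d-j-1)!}{(a-j)!\,(b-j)!}.
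\]
\item For all large \(k\), we have \(\tot{s_k}=C^2\).
\item We have
\(\sum_{k\geq0}\tot{s_k}q^k=-[\alpha^a\beta^b\tau^d]\log G(\tau)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Contract \(j\) labeled valleys to \(j\) new letters. The result is an
arbitrary cyclic word in these letters, \(a-j\) letters \(U\), and \(b-j\)
letters \(D\). No such word has a rotational symmetry; for \(j=0\) this uses
coprimality.

(2) Translation by \(1\) adds \(d\) to the vertex sum. So each translation
class contains exactly one cycle whose vertex sum exceeds that of \(\lambda\)
by \(dk\). For large \(k\) this cycle lies above \(\lambda\).

(3) Traverse \(\lambda\leq\nu\) together, starting from one of the \(d\)
residue classes. The current vertices differ by \(dj\) for a \emph{height}
\(j\geq0\), and the \(d\) heights add up to \(\abs{\nu/\lambda}\). The height
is unchanged if the two steps agree. It rises by one if only \(\nu\) steps up,
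and falls by one if only \(\lambda\) does. Let \(K\) be the tridiagonal
matrix, indexed by \(j\geq0\), with
\[
K_{j,j}=(\alpha+\beta)q^j,\qquad K_{j,j+1}=\beta q^j,\qquad
K_{j,j-1}=\alpha q^j.
\]
Then \([\alpha^a\beta^b]\tr K^d=d\sum_k\tot{s_k}q^k\). Hence it suffices to
show that the \(q\)-adically convergent determinant \(\det(1-\tau K)\) equals
\(G(\tau)\). Expansion along the first row shows that the determinant solves
\[
f(\tau)=\bigl(1-(\alpha+\beta)\tau\bigr)f(q\tau)-\alpha\beta q\tau^2f(q^2\tau),
\qquad f(0)=1.
\]
The solution is unique. It is \(G\), because \eqref{eq:G} gives
\((1-q^k)g_k=(\alpha+\beta)g_{k-1}-\alpha\beta g_{k-2}\).
\end{proof}

Translate \(\lambda\) by a real number so that the midpoints of its up-steps
add up to zero. Let \(X_\lambda\) and \(Y_\lambda\) be the monic polynomials
whose roots are the midpoints of the up-steps and of the down-steps,
respectively. This pair determines \(\lambda\in\Cyc\). Each vertex begins one
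step and ends one step, so the pair solves
\begin{equation}\label{eq:difference}
X(z+\tfrac b2)\,Y(z-\tfrac a2)=X(z-\tfrac b2)\,Y(z+\tfrac a2).
\end{equation}
The coefficient of \(z^{d-2}\) shows that the roots of \(Y_\lambda\) also add
up to zero. The common roots of \(X_\lambda(z-\frac b2)\) and
\(Y_\lambda(z-\frac a2)\) are the \(r(\lambda)\) peaks.

\subsection{Boundary minimal models}

Let \(\g=\mathfrak{sl}_a\), with Cartan subalgebra
\(\h=\{x\in\C^a:\sum x_i=0\}\), Weyl vector \(\rho\), and Kostant slice
\(\mathcal K\subset\g\). Let \(L\) be the simple affine vertex algebra of
\(\g\) at level \(-a+a/d\).

\begin{proposition}\label{prop:W}
The following are known.
\begin{enumerate}
\item \textup{(Kac--Wakimoto \cite{KW})} The kernel of the map from the
universal affine vertex algebra to \(L\) is generated by one singular vector.
It has conformal weight \(d\), and its \(\g\)-weight is the highest root.
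\item \textup{(Arakawa \cite{A2,A3})} The algebra \(V\) is the
Drinfeld--Sokolov reduction of \(L\). We have
\(R_V\cong R_L\otimes_{\C[\g]}\C[\mathcal K]\), and this ring is finite
dimensional.
\item \textup{(Frenkel--Kac--Wakimoto \cite{FKW}, Arakawa \cite{A1,A3})} Zhu's
algebra \(\Zhu(V)\), filtered by conformal weight, is a filtered quotient of
\(\C[\h]^{S_a}\), filtered by degree. The simple \(V\)-modules have
one-dimensional top spaces. They correspond to the orbits of the points
\(\rho-\frac ad(\mu+\rho)\), where \(\mu\) is a dominant integral weight of
level \(b\).
\item \textup{(\cite{FKW,A1}, Foda--Welsh \cite{FW})} The character of the
module attached to \(\mu\), normalized to begin with \(1\), is
\((q;q)_\infty\) times the generating function for cylindric partitions whose
profile is the list of affine Dynkin labels \(\mu_i\).
\end{enumerate}
\end{proposition}

We rescale \(\h\) by \(d\), so that the point in (3) becomes
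\(x=b\rho-a\mu\). Then \(x_i-x_{i+1}=b-a\mu_i\). Hence the \(x_i\) are the
roots of \(X_\lambda\), where \(\lambda\) has \(\mu_i\) down-steps between
consecutive up-steps. In this way the simple modules \(M_\lambda\) are indexed
by \(\lambda\in\Cyc\), and their normalized characters are the series
\eqref{eq:chi}.

\subsection{Haiman's vanishing theorem}

Let \(\mathcal H\) be the Hilbert scheme of \(d\) points in the plane
\(\Spec\C[\xi,\eta]\). The \defn{isospectral Hilbert scheme} \(\mathcal X\) is
the reduced fiber product of \(\mathcal H\) and \((\C^2)^d\) over
\(\Sym^d\C^2\). Write \((x_i,y_i)\) for its \(d\) points. Let \(B\) be the
pullback to \(\mathcal X\) of the tautological bundle of rank \(d\). Then
\(B':=B/\mathcal O\) is a direct summand of \(B\). As usual, \(p_k\) and
\(h_k\) are the power sum and complete symmetric functions, and \(\nabla\) is
the Macdonald eigenoperator of \cite{BGHT}.

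\begin{proposition}[Haiman \cite{H1,H2}]\label{prop:haiman}
The following hold.
\begin{enumerate}
\item The variety \(\mathcal X\) is Cohen--Macaulay of dimension \(2d\).
\item We have \(H^i(\mathcal X,B^{\otimes l})=0\) for \(i>0\) and \(l\geq0\).
Moreover \(H^0(\mathcal X,\mathcal O)=\C[\boldsymbol x,\boldsymbol y]\), and
the monomials \(\xi^k\eta^l\) generate \(H^0(\mathcal X,B)\) over this ring.
\item The bigraded Frobenius series of
\(\sum_k(-1)^kH^0(\mathcal X,\Lambda^kB')\) is
\[
\frac{(-1)^{d-1}\,\nabla p_d}{(1-q^d)(1-t^d)}.
\]
\end{enumerate}
\end{proposition}

Part (3) is the localization formula of \cite[\S3]{H2}, combined with the
expansion of \(p_d\) in modified Macdonald polynomials \cite{GH}. We also use
the fact that at \(t=1\) the operator \(\nabla\) is the ring homomorphism which
multiplies \(h_k[\,\cdot\,/(1-q)]\) by \(q^{\binom k2}\) \cite{GH,BGHT}.
Finally, the punctual Hilbert scheme is irreducible of dimension \(d-1\)
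\cite{Briancon}.

\section{Proofs of the theorems}\label{sec:proof}

We compute the Schur functors of \(\Omega\) in \S\ref{subsec:roots}. In
\S\ref{subsec:lower} we identify \(R_V\) and bound \(\gr V\) from below.
Theorem~\ref{thm:diagonal} is proved in
\S\S\ref{subsec:plane}--\ref{subsec:operators}, and \S\ref{subsec:final}
supplies the matching upper bound.

Throughout, \(x_1,\dots,x_a\) are the roots of \(X\) and \(x_{a+1},\dots,x_d\)
are those of \(Y\). Their masses are \(m_i:=b\) for \(i\leq a\) and
\(m_i:=-a\) for \(i>a\). Expanding \(\log(X^b/Y^a)\) in \(z^{-1}\) shows that
the three conditions
\begin{equation}\label{eq:three}
X^b=Y^a,\qquad bX'Y=aXY',\qquad \sum_im_ix_i^k=0\quad(k\geq1)
\end{equation}
define the same ideal.

\subsection{Common roots of \texorpdfstring{\(X\) and \(Y\)}{X and Y}}
\label{subsec:roots}

Call a family of integers \defn{primitive} if its sum is zero and no nonempty
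proper subfamily has sum zero. The family \((m_i)\) is primitive because
\(\gcd(a,b)=1\). Replacing two members of a primitive family by their sum
preserves primitivity.

\begin{lemma}\label{lem:mass}
Let \((w_1,\dots,w_\ell)\) be primitive, and let \(H\) be a Young subgroup of
\(S_\ell\) which preserves it. Let \(\gamma\) be an \(H\)-invariant linear
form with \(\gamma(1,\dots,1)\neq0\). Then
\[
\C[x_1,\dots,x_\ell]^H\Big/\Bigl(\gamma,\ \sum_iw_ix_i^k\ \ (k\geq1)\Bigr)
\]
is an Artinian complete intersection of dimension \((\ell-1)!/\abs H\).
\end{lemma}

\begin{proof}
The moments \(\sum w_ix_i^k\) satisfy a linear recurrence of order \(\ell\)
with symmetric coefficients, and the zeroth moment vanishes. So the ideal is
generated by \(\gamma\) and the moments with \(1\leq k<\ell\). At a common
zero, group the equal coordinates. By the Vandermonde determinant, each group
has total mass zero. Hence there is only one group, and \(\gamma=0\) forces
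\(x=0\). Thus we have a homogeneous system of parameters of degrees
\(1,1,2,\dots,\ell-1\) in the polynomial ring \(\C[\boldsymbol x]^H\). The
degrees of the generators of this ring multiply to \(\abs H\), and B\'ezout's
theorem gives the dimension.
\end{proof}

In particular, \(R\) is Gorenstein of dimension \(C\). Let \(S_\sigma\) denote
the Schur functor of a partition \(\sigma\), taken over \(R\) when applied to
an \(R\)-module.

\begin{proposition}\label{prop:schur}
The following hold.
\begin{enumerate}
\item The ring of functions on \(\{X_\lambda:\lambda\in\Cyc\}\), filtered by
degree in the \(u_i\), has associated graded ring \(R\).
\item For every partition \(\sigma\), we have
\(\dim S_\sigma(\Omega)=\tot{\dim S_\sigma(\C^{r-1})}\).
\end{enumerate}
\end{proposition}

\noindent
Part (1) should be compared with the work of Oblomkov and Yun \cite{OY} on
compactified Jacobians.

\begin{proof}
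Put \(T:=R[z]/(X,Y)\). We first show that
\begin{equation}\label{eq:T}
T\cong\Omega\oplus R
\end{equation}
as \(R\)-modules. By translating \(z\), the ring of all monic solutions of
\(X^b=Y^a\), centered or not, is a polynomial ring in one variable over \(R\).
Its derivations into an \(R\)-module \(M\) therefore form
\(\Hom_R(\Omega\oplus R,M)\). They are also the pairs
\(\dot X,\dot Y\in M[z]\), of degrees less than \(a\) and \(b\), with
\(bY\dot X=aX\dot Y\). Since \(X\) is monic, such a pair is the same as an
element of \(M[z]/(X)\) killed by \(Y\). The residue pairing identifies
\(M[z]/(X)\) with \(\Hom_R(R[z]/(X),M)\) as an \(R[z]\)-module. So these
elements form \(\Hom_R(T,M)\), and \eqref{eq:T} follows.

Next, let \(T_j\) be the ring of centered solutions of \(X^b=Y^a\) together
with factorizations
\[
X=Q_jX_j,\qquad Y=Q_jY_j,\qquad Q_j=(z-z_1)\cdots(z-z_j).
\]
Thus \(T_0=R\) and \(T_{j+1}=T_j[z]/(X_j,Y_j)\), and \(T_j=0\) for
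\(j>\min(a,b)\). Apply Lemma~\ref{lem:mass} to \(a-j\) masses \(b\), \(b-j\)
masses \(-a\), and \(j\) masses \(b-a\), with \(H=S_{a-j}\times S_{b-j}\).
Together with Lemma~\ref{lem:cycles}(1), this gives
\[
\dim T_j=\tot{r(r-1)\cdots(r-j+1)}.
\]
Since \(T_j\otimes_RT=T_j[z]/(Q_jX_j,Q_jY_j)\), multiplication by \(Q_j\)
gives an exact sequence
\[
T_{j+1}\longrightarrow T_j\otimes_RT\longrightarrow
T_j[z]/(Q_j)\cong T_j^{\oplus j}\longrightarrow0.
\]
Tensor it with \(T^{\otimes(k-1)}\). Induction on \(k\) then gives
\[
\dim(T_j\otimes_RT^{\otimes k})\leq\tot{r(r-1)\cdots(r-j+1)\,r^k}.
\]
In particular, \(\dim T^{\otimes k}\leq\tot{r^k}\).

Now let \(Z_k\) be the finite set of tuples
\((X_\lambda,Y_\lambda,z_1,\dots,z_k)\) in which each \(z_i\) is a peak of
\(\lambda\). It has \(\tot{r^k}\) elements. Its points satisfy
\eqref{eq:difference} and \(X(z_i-\frac b2)=Y(z_i-\frac a2)=0\). With
\(\deg z_i=1\), the top-degree parts of these equations are \(bX'Y=aXY'\) and
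\(X(z_i)=Y(z_i)=0\), which define \(T^{\otimes k}\). We obtain an
\(S_k\)-equivariant surjection \(T^{\otimes k}\to\gr\C[Z_k]\). It is bijective
by the dimension bound.

For \(2\leq j\leq b\), the coefficient of \(z^{d-1-j}\) in
\eqref{eq:difference} expresses \(ajv_j\) as a polynomial of degree at most
\(j\) in the \(u_i\) and the earlier \(v_i\). So the \(v_j\) can be
eliminated without changing the filtration, and the case \(k=0\) gives (1).

For general \(k\), we have shown that
\(T^{\otimes k}\cong\bigoplus_\lambda(\C^{r(\lambda)})^{\otimes k}\) as
representations of \(S_k\). Hence
\(\dim S_\sigma(T)=\tot{\dim S_\sigma(\C^r)}\). Apply the branching rule to
\eqref{eq:T} and to \(\C^r=\C^{r-1}\oplus\C\). Part (2) follows by induction
on \(\abs\sigma\).
\end{proof}

\subsection{The \texorpdfstring{\(C_2\)}{C2}-algebra and the lower bound}
\label{subsec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
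By Proposition~\ref{prop:W}(1), \(R_L\) is the quotient of \(\C[\g]\) by the
components of an equivariant polynomial map \(\g\to\g\) of degree \(d\). By
Kostant \cite{Kostant}, this map has the form
\(\sum_{i=2}^af_i\operatorname{grad}P_i\). Here \(P_i\) is the basic invariant
of degree \(i\), and \(f_i\) is an invariant of degree \(d+1-i\). The
gradients are linearly independent at every point of \(\mathcal K\). So
Proposition~\ref{prop:W}(2) gives
\[
R_V\cong\C[P_2,\dots,P_a]/(f_2,\dots,f_a).
\]
This ring is finite dimensional, so its dimension is
\(\prod_{i=2}^a(d+1-i)/i=C\). There is a natural surjection
\(R_V\to\gr\Zhu(V)\) \cite{ALY}. By Propositions~\ref{prop:W}(3)
and~\ref{prop:schur}(1), \(\gr\Zhu(V)\) surjects onto \(R\). Since
\(\dim R=C\), the composite is an isomorphism.
\end{proof}

The next lemma is a variant of Zhu's construction, close to the bimodules of
Dong and Jiang \cite{DJ}.

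\begin{lemma}\label{lem:lower}
For every \(n\geq0\), we have
\(\dim V/F^{n+1}V\geq\sum_{j\leq n}\tot{[q^j]\chi_\lambda}\).
\end{lemma}

\begin{proof}
Grade \(M:=\bigoplus_\lambda M_\lambda\) so that all top spaces have degree
zero. Let \(m\) be the sum of one nonzero top vector from each \(M_\lambda\).
For homogeneous \(v\in V\), the mode \(o_j(v):=v_{(\wt v-1-j)}\) raises degree
by \(j\). Define a linear map
\[
\psi:V\to M/M_{>n},\qquad \psi(v):=\sum_{j\geq0}o_j(v)m.
\]
Since \(o_j((L_{-1}+L_0)v)=j\,o_j(v)\), the image of \(\psi\) is graded. So it
contains each \(o_j(v)m\). These vectors span the submodule generated by \(m\)
\cite[\S4.5]{LL}. That submodule is \(M\), because the \(M_\lambda\) are
simple and pairwise nonisomorphic. Hence \(\psi\) is onto.

For homogeneous \(u\) and \(k\geq0\), put
\[
u*_kv:=\Res_x\frac{(1+x)^{\wt u}}{x^{k+1}}\sum_{i\in\Z}u_{(i)}v\,x^{-i-1}
=u_{(-k-1)}v+(\text{terms of lower weight}).
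\]
We have \(u_{(i)}m=0\) for \(i\geq\wt u\). So the Jacobi identity gives
\[
\psi(u*_kv)=\sum_{i\geq0}\binom{k+i}{k}o_{k+i}(u)\,\psi(v).
\]
It follows that \(\psi\) kills \(u^1*_{k_1}(\cdots(u^r*_{k_r}v))\) whenever
\(\sum k_i>n\). Therefore \(F^{n+1}V\) lies in the span of the top-weight
components of elements of \(\ker\psi\). This span has the same codimension in
\(V\) as \(\ker\psi\), namely \(\dim M/M_{>n}\).
\end{proof}

\subsection{Masses in the plane}\label{subsec:plane}

Put
\[
A:=\C[x_1,\dots,x_d,y_1,\dots,y_d]\Big/
\Bigl(\sum_im_ix_i^ky_i^l:\ k,l\geq0\Bigr).
\]
Let \(P\subset A\) be the subalgebra fixed by \(S_a\times S_b\) and by all
translations of the plane. Let \(\bar x\) and \(\bar y\) be the means of
\(x_i\) and \(y_i\) over \(i\leq a\). The ideal is translation invariant, so
\(A^{S_a\times S_b}=P[\bar x,\bar y]\). By Weyl's theorem, the invariants are
generated by the polarized power sums of the two groups of points. These two
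families are proportional in \(A\). Hence \(P\) is generated by
\[
t_{k,l}:=\sum_{i\leq a}(x_i-\bar x)^k(y_i-\bar y)^l\qquad(k+l\geq2).
\]
Let \(P_l\) be the part of \(P\) of degree \(l\) in \(\boldsymbol y\). Let
\(\varphi(\xi)=\varphi_0+\cdots+\varphi_{d-1}\xi^{d-1}\) have indeterminate
coefficients.

\begin{proposition}\label{prop:plane}
The following hold.
\begin{enumerate}
\item Substituting \(y_i=\varphi(x_i)\) and \(\bar x=0\) defines an injective
homomorphism \(P\to R[\varphi_0,\dots,\varphi_{d-1}]\).
\item We have \(\sum_{l\leq k}\dim P_l=\tot{s_k}\) for all \(k\). In
particular, \(\dim P=C^2\).
\end{enumerate}
\end{proposition}

\begin{proof}
Since \(\mathcal X\) is reduced, evaluation at \((x_i,y_i)\) defines a map
\(\mathrm{ev}_i:B\to\mathcal O\). The sum \(\sum m_i\mathrm{ev}_i\) kills
\(1\), so it descends to \(B'\). Let \(\mathcal Z\subset\mathcal X\) be its
zero scheme. A point lies in \(\mathcal Z\) exactly when the signed measure
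\(\sum m_i\delta_{(x_i,y_i)}\) vanishes. By primitivity, this happens exactly
when all \(d\) points coincide. So \(\mathcal Z\) maps homeomorphically onto
the product of \(\C^2\) and the punctual Hilbert scheme. It is therefore
irreducible of codimension \(d-1\), which is the rank of \(B'\).

By Proposition~\ref{prop:haiman}(1), the Koszul complex \(\Lambda^\bullet B'\)
resolves \(\mathcal O_{\mathcal Z}\), and \(\mathcal Z\) is Cohen--Macaulay.
Each \(\Lambda^kB'\) is a summand of \(B^{\otimes k}\), so it has no higher
cohomology. Hence the resolution stays exact on global sections, and
Proposition~\ref{prop:haiman}(2) gives
\begin{equation}\label{eq:AZ}
H^0(\mathcal Z,\mathcal O_{\mathcal Z})=A.
\end{equation}

(1) Let \(\mathcal U\subset\mathcal X\) be the open set on which
\(1,\xi,\dots,\xi^{d-1}\) is a basis of \(B\). Its ideals are
\((\prod_i(\xi-x_i),\ \eta-\varphi(\xi))\). So \(\mathcal U\) is the affine
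space with coordinates \(x_i\) and \(\varphi_j\), and \(y_i=\varphi(x_i)\) on
it. The nonempty scheme \(\mathcal Z\cap\mathcal U\) is cut out by the moments
\(\sum m_ix_i^k\). As \(\mathcal Z\) is irreducible and has no embedded
points, restriction to \(\mathcal Z\cap\mathcal U\) is injective on
\eqref{eq:AZ}. Taking invariants and using \eqref{eq:three}, we get an
injection
\[
P\hookrightarrow R[\bar x][\varphi_0,\dots,\varphi_{d-1}].
\]
Its image is fixed by the translations \(x_i\mapsto x_i+c\),
\(\varphi(\xi)\mapsto\varphi(\xi-c)\). So the map stays injective after
setting \(\bar x=0\).

(2) The ring \(P\) is finite dimensional, since \(\Spec A\) is supported on
the locus where all points coincide. The Frobenius series of \(A\) is the one
in Proposition~\ref{prop:haiman}(3). To take \(S_a\times S_b\)-invariants, we
evaluate it in two variables \(\alpha,\beta\) and extract the coefficient of
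\(\alpha^a\beta^b\). To remove \(\bar x\) and \(\bar y\), we multiply by
\((1-q)(1-t)\). Let \(q\) record the degree in \(\boldsymbol y\). At \(t=1\)
we find
\[
\frac1{1-q}\sum_l(\dim P_l)\,q^l
=[\alpha^a\beta^b]\,\frac{(-1)^{d-1}\,\nabla_{t=1}\,p_d}{d\,(1-q^d)}.
\]
Now apply the ring homomorphism \(\nabla_{t=1}\) to the identity
\[
\sum_{k\geq1}\frac{(-\tau)^kp_k}{k(1-q^k)}
=\log\sum_{k\geq0}(-\tau)^kh_k[\,\cdot\,/(1-q)],
\]
and then evaluate in \(\alpha,\beta\). The right side becomes
\(\log G(\tau)\). The claims follow from Lemma~\ref{lem:cycles}(3) and (2).
\end{proof}

\subsection{Differential operators on the fat point}
\label{subsec:operators}

The ring \(R\) is a quotient of \(\C[\h]^{S_a}\), which we view as the ring of
translation-invariant symmetric polynomials in \(x_1,\dots,x_a\). The next
lemma reflects the known action of the spherical rational Cherednik algebra on
\(R\) \cite{BEG,Gorsky}. We give a direct proof.

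\begin{lemma}\label{lem:laplacian}
The Calogero--Moser operator
\[
\mathcal L:=a\sum_{i=1}^a\partial_{x_i}^2
-2b\sum_{1\leq i<j\leq a}\frac{\partial_{x_i}-\partial_{x_j}}{x_i-x_j}
\]
descends to \(R\).
\end{lemma}

\begin{proof}
Let \(\Pi:=\C[\pi_2,\pi_3,\dots]\), with \(\pi_0:=1\) and \(\pi_1:=0\). Map
\(\Pi\) onto \(\C[\h]^{S_a}\) by
\(\pi_k\mapsto\frac1a\sum_{i\leq a}(x_i-\bar x)^k\), and let \(K_a\) be the
kernel. Define \(K_b\) in the same way with \(b\) variables. By
\eqref{eq:three}, we have \(R=\Pi/(K_a+K_b)\). The chain rule shows that
\(\mathcal L\) is induced by the operator
\[
\sum_{k,l\geq2}kl\,(\pi_{k+l-2}-\pi_{k-1}\pi_{l-1})\,
\partial_{\pi_k}\partial_{\pi_l}
+\sum_{k\geq2}k\Bigl((k-1)(a+b-1)\pi_{k-2}
-ab\sum_{i+j=k-2}\pi_i\pi_j\Bigr)\partial_{\pi_k}
\]
on \(\Pi\). This operator therefore preserves \(K_a\). It is symmetric in
\(a\) and \(b\), so it also preserves \(K_b\).
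\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
Let \(\Diff_l=\Hom_R((R\otimes R)/I^{l+1},R)\) be the space of differential
operators of order at most \(l\) on \(R\). Since \(R\) is Artinian and
Gorenstein, we have
\[
\dim\Diff_l=\dim\,(R\otimes R)/I^{l+1}.
\]
Let \(\Phi\) be a primitive of \(\varphi\), and put
\(g:=\sum_{i\leq a}\Phi(x_i)\), as a function on \(\h\). For
\(D\in\Diff_l\), define
\[
\varsigma_l(D):=\frac1{l!}\,[\cdots[[D,g],g],\dots,g]
\in R[\varphi_0,\dots,\varphi_{d-1}],
\]
with \(l\) commutators. The linear map \(\varsigma_l\) kills \(\Diff_{l-1}\).
Suppose that \(D\) descends from an operator of order at most \(l\) on
\(\C[\h]^{S_a}\). Then \(\varsigma_l(D)\) is the image of the order \(l\)
symbol of that operator, evaluated at the gradient of \(g\). This gradient is
the vector \((\varphi(x_i))_{i\leq a}\) minus its mean.

By Lemma~\ref{lem:laplacian}, the operator
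\((\ad\mathcal L)^l\bigl(\sum_{i\leq a}(x_i-\bar x)^{k+l}\bigr)\) descends to
\(R\). It has order at most \(l\), and its order \(l\) symbol is a nonzero
multiple of \(t_{k,l}\). Taking products of these operators, we see that
\(\varsigma_l(\Diff_l)\) contains the image of \(P_l\) under the map of
Proposition~\ref{prop:plane}(1). That map is injective, so
\[
\dim\Diff_l/\Diff_{l-1}\geq\dim P_l.
\]
Sum over \(l\). The left side gives \(\dim R\otimes R=C^2\), because \(I\) is
nilpotent. The right side gives \(C^2\) by Proposition~\ref{prop:plane}(2). So
equality holds for every \(l\), and \(\dim\Diff_k=\tot{s_k}\).
\end{proof}

\subsection{From the diagonal to the arc algebra}\label{subsec:final}

By Theorem~\ref{thm:diagonal}, we have
\[
\kappa_k:=\dim I^k/I^{k+1}=\tot{s_k-s_{k-1}}\qquad(k\geq1).
\]
Define
\begin{equation}\label{eq:bounds}
\begin{gathered}
b_0:=C,\qquad b_1:=\tot{r-1},\qquad b_2:=\tot{r-1+\tbinom r2},\qquad
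b_3:=\kappa_3+\tot{r(r-1)},\\
b_4:=\kappa_4+\kappa_3+\tfrac16\tot{r(r-1)(2r+5)}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:upper}
For \(n\leq4\), we have \(\dim J_n\leq b_n\).
\end{lemma}

\begin{proof}
Let \(\mathfrak a:=\bigoplus_{n>0}J_n\). For each \(j\geq1\), the map
\(f\mapsto\partial^jf\) is a derivation from \(R\) to
\(\mathfrak a/\mathfrak a^2\). This gives a surjection
\begin{equation}\label{eq:sym}
\Sym_R(\Omega_1\oplus\Omega_2\oplus\cdots)\longrightarrow\gr_{\mathfrak a}J,
\end{equation}
where \(\Omega_j\) is a copy of \(\Omega\) in degree \(j\). The derivation
\(\partial\) preserves each \(\mathfrak a^k\) and sends \(R\) into
\(\mathfrak a\). So it acts \(R\)-linearly on \(\gr_{\mathfrak a}J\). Under
\eqref{eq:sym}, it corresponds to the derivation that sends \(\Omega_j\)
identically to \(\Omega_{j+1}\).

The homomorphism \(R\otimes R\to J[[s]]\) given by
\(f\otimes f'\mapsto f\,e^{s\partial}f'\) carries \(I^k\) into \(s^kJ[[s]]\).
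The coefficient of \(s^k\) induces a surjection from \(I^k/I^{k+1}\) onto
\((J_1)^k=\mathfrak a^k\cap J_k\). Hence
\begin{equation}\label{eq:first-derivatives}
\dim\,(J_1)^k\leq\kappa_k.
\end{equation}

By Proposition~\ref{prop:schur}(2), the modules \(\Omega\), \(\Sym^2\Omega\),
\(\Omega^{\otimes2}\), and \(S_{(2,1)}\Omega\) have dimensions
\[
\tot{r-1},\qquad\tot{\tbinom r2},\qquad\tot{(r-1)^2},\qquad
\tfrac13\tot{r(r-1)(r-2)}.
\]
Together with \eqref{eq:sym} and \eqref{eq:first-derivatives}, this proves the
lemma for \(n\leq3\).

In degree four, the source of \eqref{eq:sym} is
\[
\Omega_4\ \oplus\ (\Omega_1\otimes\Omega_3)\ \oplus\ \Sym^2\Omega_2\ \oplus\
(\Sym^2\Omega_1\otimes\Omega_2)\ \oplus\ \Sym^4\Omega_1.
\]
The image of the last summand has dimension at most \(\kappa_4\). To treat the
fourth summand, let \(N\) be the kernel of \eqref{eq:sym} on
\(\Sym^3\Omega_1\). It has codimension at most \(\kappa_3\), and
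\(\partial N\) also lies in the kernel. The map
\(\partial:\Sym^3\Omega_1\to\Sym^2\Omega_1\otimes\Omega_2\) is a split
injection with cokernel \(S_{(2,1)}\Omega\). So the image of the fourth
summand has dimension at most \(\dim S_{(2,1)}\Omega+\kappa_3\). Finally,
\[
(r-1)+(r-1)^2+\tbinom r2+\tfrac13r(r-1)(r-2)=\tfrac16r(r-1)(2r+5).
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:match}
For \(n\leq4\), we have \(\tot{[q^n]\chi_\lambda}=b_n\).
\end{lemma}

\begin{proof}
Let \(c_n\) be the coefficient of \(q^n\) in
\(\tot{\chi_\lambda}/(q;q)_\infty\). Sort the chains in \eqref{eq:chi} by the
sizes \(\abs{\nu_i/\lambda}\). Up to translation, there are \(\tot{rs_{k-1}}\)
triples \(\lambda\leq\nu_2\leq\nu_1\) with \(\abs{\nu_2/\lambda}=1\) and
\(\abs{\nu_1/\lambda}=k\). Indeed, we may choose \(\nu_2\) first, and obtain
\(\lambda\) by lowering one of its peaks. Hence \(c_0=C\), \(c_1=\tot r\), and
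\[
c_2=\tot{s_2+r},\qquad c_3=\tot{s_3+r^2+r},\qquad
c_4=\tot{s_4+rs_2+s_2+r^2+r}.
\]
Since \((q;q)_\infty\equiv1-q-q^2\pmod{q^5}\), we obtain
\begin{equation}\label{eq:expansion}
\tot{\chi_\lambda}\equiv C+\tot{r-1}q+\tot{s_2-1}q^2
+\bigl(\kappa_3+\tot{r^2-r}\bigr)q^3
+\bigl(\kappa_4+\tot{rs_2-r}\bigr)q^4.
\end{equation}
This settles \(n=0,1,3\).

For \(n=2,4\) we list the shapes with at most three cells. Since \(d\geq5\),
some height of such a shape is zero, and then all heights are \(0\) or \(1\).
A maximal run of \(k\) heights equal to \(1\) corresponds to a factor of
\(\lambda\) of length \(k+1\) that begins with \(D\) and ends with \(U\). Call
such a factor a \emph{\(k\)-ribbon}. The shape is then the same as a set of
disjoint ribbons.

For \(1\leq k\leq3\), the total number of \(k\)-ribbons in all
\(\lambda\in\Cyc\) is \(\binom{d-2}{a-1}=\tot r\), because only two letters
are prescribed. Let \(e(\lambda)\) count the \(2\)-ribbons \(DDU\) and
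\(DUU\). Each of them meets exactly one valley. Therefore
\[
s_2=\tbinom r2+e,\qquad\tot e=\tot r,\qquad
\tot{s_3}=\tot{\tbinom r3+(r-1)e+r}=\tot{\tbinom r3+re}.
\]
The first two identities give \(\tot{s_2-1}=b_2\). All three give
\[
\tot{rs_2-r}-\kappa_3=\tot{(r+1)\tbinom r2-\tbinom r3}
=\tfrac16\tot{r(r-1)(2r+5)}.
\]
So the last coefficient in \eqref{eq:expansion} is \(b_4\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
By part (1), each \(J_n\) surjects onto \(F^nV/F^{n+1}V\).
Lemmas~\ref{lem:match}, \ref{lem:lower}, and~\ref{lem:upper} now give
\[
\sum_{n\leq4}b_n\ \leq\ \sum_{n\leq4}\dim F^nV/F^{n+1}V\ \leq\
\sum_{n\leq4}\dim J_n\ \leq\ \sum_{n\leq4}b_n.
\]
The last two inequalities hold term by term. Hence
\[
\dim F^nV/F^{n+1}V=\dim J_n=b_n=\tot{[q^n]\chi_\lambda}\qquad(n\leq4).
\qedhere
\]
\end{proof}

\begin{remark}\label{rem:five}
Lemma~\ref{lem:lower} holds for every \(n\). So the full conjecture would
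follow from the purely algebraic bound
\(\dim J_n\leq\tot{[q^n]\chi_\lambda}\) for all \(n\). The relations from the
diagonal and their derivatives do not suffice for this. Already for
\((a,b)=(2,3)\), they give only \(\dim J_5\leq4\), while \(\dim J_5=3\). We
have not determined the missing relations for general \(a\) and \(b\).
\end{remark}

\end{document}
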